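\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\bD{\mathbb{D}}
\def\E{\mathbb{E}}
\def\bR{\mathbb{R}}
\def\hG{\widehat{G}}

\begin{document}

\title{Smooth and positive densities for the stochastic wave equation with space-time homogeneous Gaussian noise in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the wave equation on $\bR_+\times\bR^d$, $d\geq 1$, with a linear multiplicative Gaussian noise which is homogeneous in space and time. The temporal covariance is arbitrary, and the spatial spectral measure $\mu$ satisfies Dalang's condition. We prove that the law of the solution $u(t,x)$ is absolutely continuous on the whole real line. If $\mu$ is not singular with respect to the Lebesgue measure, the density is a Schwartz function and is positive everywhere. The same holds for the joint density at finitely many distinct points, with a restriction related to the characteristics if $d=1$. For noise colored in time, earlier results gave absolute continuity on $\bR\setminus\{0\}$ for $d\leq 2$, under stronger hypotheses.
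\end{abstract}

\section{Introduction}

The subject of this article is the law of the solution of the hyperbolic Anderson model, in an arbitrary spatial dimension $d\geq 1$:
\begin{equation}
\label{wave}
\left\{\begin{array}{rcl}
\displaystyle \frac{\partial^2 u}{\partial t^2}(t,x) & = & \Delta u(t,x)+u(t,x)\dot{W}(t,x), \quad t>0,\ x \in \bR^d, \\[2ex]
u(0,x) & = & 1, \qquad \displaystyle \frac{\partial u}{\partial t}(0,x)=0, \quad x \in \bR^d.
\end{array}\right.
\end{equation}
Here $W$ is a centered Gaussian noise with formal covariance $\gamma(t-s)f(x-y)$. The kernels $\gamma$ and $f$ are non-zero, non-negative and non-negative-definite, and they may be measures. Their spectral measures are denoted by $\nu$ and $\mu$; see Section \ref{sec-noise}.

Our aim is to show that the solution has a density which is smooth and does not vanish. We first say what is meant by the solution. Let $G$ be the fundamental solution of the wave equation. Its spatial Fourier transform is $\hG(t,\xi)=\sin(t|\xi|)/|\xi|$.

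\begin{definition}
{\rm The (Skorohod) {\em solution} of \eqref{wave} is the random field
\begin{equation}
\label{chaos}
u(t,x)=1+\sum_{n\geq 1}I_n(f_n(\cdot,t,x)),
\end{equation}
where $I_n$ is the $n$-th multiple integral with respect to $W$, and the kernel
$$f_n(s_1,y_1,\ldots,s_n,y_n,t,x)=G(t-s_n,x-y_n)\cdots G(s_2-s_1,y_2-y_1)1_{\{0<s_1<\ldots<s_n<t\}}$$
is interpreted through its Fourier transform; see \eqref{def-gn}.}
\end{definition}

Throughout the article we impose {\em Dalang's condition} \cite{dalang99}, which is automatic if $d=1$:
\begin{equation}
\label{Dalang}
\int_{\bR^d}\frac{1}{1+|\xi|^2}\,\mu(d\xi)<\infty.
\end{equation}
It implies that \eqref{chaos} converges (Lemma \ref{lem-growth}). Balan and Song \cite{BS17} identified this series as the unique mild Skorohod solution of \eqref{wave} when $\gamma$ and $f$ are functions, taking $\mu$ absolutely continuous in high dimensions.

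Densities for stochastic wave equations have mostly been studied for noise which is white in time. Carmona and Nualart \cite{CN88} gave conditions for a smooth one-point density in the case of space-time white noise with $d=1$, and we claim no novelty for that particular statement. For a spatially correlated noise multiplied by a coefficient $\sigma(u)$ with $|\sigma|\geq c>0$, smoothness was proved for $d\leq 3$ in \cite{MS99,QS04,NQ07}, and existence of the density for any $d$ in \cite{SS15}. Positivity was studied for $d=2$ in \cite{CS03}.

In \eqref{wave} the coefficient $\sigma(u)=u$ vanishes at the origin, and It\^o calculus is not available if the noise is colored in time. For the heat equation, Hu and L\^e \cite{HL18} overcame these difficulties with a Feynman-Kac formula. For the wave equation there are two results. Balan, Quer-Sardanyons and Song \cite{BQS} proved that for $d=1$ the law of $u(t,x)$, {\em restricted to $\bR\setminus\{0\}$}, is absolutely continuous. They assume that $\nu\times\mu$ has a density whose reciprocal, where defined, is tempered. Balan, Nualart, Quer-Sardanyons and Zheng \cite[Section 1.2]{BNQZ} reached the same conclusion for $d\leq 2$, when $\nu$ and $\mu$ have strictly positive densities, with a further condition on $f$ if $d=2$. To our knowledge these are the best results for noise colored in time. They do not exclude an atom at $0$, and they give no information on the regularity or the positivity of the density, on joint laws, or on dimensions $d\geq 3$.

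Both articles examine the Malliavin derivative $Du(t,x)$ near the tip of the backward light cone, where it is roughly proportional to $u(t,x)$. This is why $0$ has to be removed. We look instead at the rim of the base of the cone, by differentiating $u(t,x)$ with respect to a potential $e^{\lambda v\cdot y}$, where $|v|=1$ and $\lambda$ is large. The leading term of this derivative is deterministic:
\begin{equation}
\label{leading}
\tfrac12\,\lambda^{-2}e^{\lambda(t+v\cdot x)}.
\end{equation}
Such a potential is not a Cameron-Martin direction. It corresponds to evaluating the spatial Fourier transform of $Du(t,x)$ at the complex point $i\lambda v$, and we return to real frequencies using subharmonicity and a Remez inequality. We carry this out simultaneously for all shifts of the noise of norm at most $r$, with a direction $v$ which depends on the shift. The outcome is a lower bound $\exp(-r^{\alpha})$ with $\alpha<2$, which Gaussian concentration turns into negative moments of all orders. The same potentials allow us to translate the value of $u$ at one point while barely changing it at certain others, and this leads to positivity.

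Several of these ingredients have a history. Exponentially growing test functions are the basis of complex geometric optics \cite{SU87}. That analyticity along Cameron-Martin directions leads to absolute continuity is a principle due to Kusuoka \cite{kusuoka82}, and part (a) of our theorem is an instance of it. The link between positivity of a density and regular values comes from \cite{BL91,AKS93}. Cameron-Martin shifts and Gaussian isoperimetry were recently applied to \eqref{wave} in \cite{BCW26}, for moment asymptotics.

Smoothness and positivity will be proved under one additional hypothesis.

\vspace{2mm}

\noindent {\bf Assumption N.} The measure $\mu$ is not singular with respect to the Lebesgue measure.

\vspace{2mm}

This is weaker than the hypotheses of \cite{BQS} and of \cite{BNQZ}. It holds for Riesz kernels, products of fractional kernels, and all integrable $f$. Nothing is required of $\nu$, so the noise may be white, fractional or constant in time.

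We can now state our main result.

\begin{theorem}
\label{main}
Let $d\geq 1$, assume \eqref{Dalang}, and let $u$ be the solution of \eqref{wave}.

{\rm (a)} For any $t>0$ and $x\in\bR^d$, the law of $u(t,x)$ is absolutely continuous on $\bR$. In particular, $\bP(u(t,x)=0)=0$.

{\rm (b)} Suppose that Assumption N holds. Let $k\geq 1$ and let $(t_1,x_1),\ldots,(t_k,x_k)$ be distinct points of $(0,\infty)\times\bR^d$. If $d=1$, suppose that the numbers $t_j+x_j$ are distinct, or that the numbers $t_j-x_j$ are distinct. Then the vector
$$F=(u(t_1,x_1),\ldots,u(t_k,x_k))$$
has a density $p_F$ in the Schwartz space $\cS(\bR^k)$, and $p_F(y)>0$ for every $y\in\bR^k$. Moreover, for any $\vartheta\in(1,12/11)$, the smallest eigenvalue $\lambda_{\min}$ of the Malliavin matrix of $F$ satisfies
\begin{equation}
\label{small-ball}
\bP(\lambda_{\min}<\varepsilon)\leq \exp\big(-(\log(1/\varepsilon))^{\vartheta}\big)\quad\mbox{for all sufficiently small }\varepsilon>0.
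\end{equation}
\end{theorem}

The condition for $d=1$ is void when $k=1$, and it holds when all the times $t_j$ are equal. Assumption N cannot simply be omitted from (b); see Remark \ref{rem-example}.

The plan of the article is the following. Section \ref{sec-noise} describes the noise, and Section \ref{sec-shift} collects general facts on shifts of Wiener functionals. In Section \ref{sec-derivative} we estimate the Malliavin derivatives of the solution at complex frequencies. Section \ref{sec-lower} contains the lower bound for the Malliavin matrix, and Section \ref{sec-range} shows that the shifts of $F$ cover $\bR^k$. Theorem \ref{main} is proved in Section \ref{sec-proof}. Appendix \ref{app} contains an extrapolation lemma, which is the only place where Assumption N enters.

\section{The noise and the space $\cH$}
\label{sec-noise}

In this section, we realize the Hilbert space of the noise in Fourier variables and record two inequalities.

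Let $\gamma$ and $f$ be non-zero, non-negative, non-negative-definite tempered measures on $\bR$ and $\bR^d$. By the Bochner-Schwartz theorem, there are symmetric tempered measures $\nu$ and $\mu$ such that $\int\phi\,d\gamma=\int\cF\phi\,d\nu$ and $\int\varphi\,df=\int\cF\varphi\,d\mu$ for Schwartz functions $\phi,\varphi$. Here $\cF\varphi(\xi)=\int e^{-i\xi\cdot y}\varphi(y)dy$. The noise is the isonormal Gaussian process $W$ on the completion $\cH$ of $\cD(\bR^{d+1})$ for the inner product
$$\langle\varphi_1,\varphi_2\rangle=\int_{\bR^{d+1}}\cF\varphi_1(\tau,\xi)\overline{\cF\varphi_2(\tau,\xi)}\,\nu(d\tau)\mu(d\xi).$$
Call a function $h$ {\em Hermitian} if $h(-\,\cdot)=\overline{h}$. The Fourier transform identifies $\cH$ with the space of Hermitian elements of $L^2_{\bC}(\nu\times\mu)$ (see \cite[Section 2]{BQS}). We always make this identification, so that the complexification of $\cH$ is $\cH_{\bC}=L^2_{\bC}(\nu\times\mu)$.

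Fix $T>0$ and let $\cL=L^2_{\bC}([0,T]\times\bR^d,ds\,\mu(d\xi))$ and $\Gamma_T=\gamma([-T,T])$. If $\phi$ is smooth and supported in $(0,T)$, then
$$\int|\cF\phi|^2d\nu=\int\phi*\overline{\phi(-\,\cdot)}\,d\gamma\leq\Gamma_T\|\phi\|_{L^2}^2.$$
By Fatou's lemma, the bound extends to $L^2([0,T])$. Hence the Fourier transform in time is a bounded map from $\cL$ to $\cH_{\bC}$, which commutes with multiplication by bounded functions of $\xi$. Through its tensor powers we regard any $g\in\cL^{\otimes n}$ as an element of $\cH_{\bC}^{\otimes n}$, and
\begin{equation}
\label{embed}
\|g\|_{\cH_{\bC}^{\otimes n}}^2\leq\Gamma_T^n\|g\|^2_{\cL^{\otimes n}}.
\end{equation}

Let $\chi(\tau)=ce^{-\tau^2}$, where $c$ is chosen so that $\int\chi\,d\nu=1$, and put
$$a(s)=\int_{\bR} e^{-i\tau s}\chi(\tau)\nu(d\tau).$$
The function $a$ is real and continuous, $|a|\leq 1$ and $a(0)=1$. For $K\in L^2_{\bC}(\mu)$, define $h_K(\tau,\xi)=\chi(\tau)K(\xi)$. Then $\|h_K\|\leq C\|K\|_{L^2(\mu)}$, and $h_K\in\cH$ if $K$ is Hermitian. By Fubini's theorem,
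\begin{equation}
\label{pair-hK}
\langle g,h_K\rangle_{\cH_{\bC}}=\int_0^T\!\!\int_{\bR^d}g(s,\xi)a(s)\overline{K(\xi)}\,\mu(d\xi)ds,\qquad g\in\cL.
\end{equation}

A {\em Gaussian mixture} is a function $\xi\mapsto\int e^{-\xi\cdot M\xi}\pi(dM)$, where $\pi$ is a non-negative measure on the positive definite matrices. The functions $(c+\xi\cdot M\xi)^{-b}$ with $b,c>0$ are Gaussian mixtures, and so are their products. The next lemma is a variant of the maximum principle used in \cite{BS17,BQS}.

\begin{lemma}
\label{lem-max}
Let $\varphi$ be a Gaussian mixture, and let $\psi$ be a Gaussian mixture or the constant $1$. Then for any $\eta\in\bR^d$,
$$\int_{\bR^d}\varphi(\xi+\eta)\psi(\xi)\mu(d\xi)\leq\int_{\bR^d}\varphi(\xi)\psi(\xi)\mu(d\xi).$$
\end{lemma}

\begin{proof}
By Tonelli's theorem we may assume that $\varphi=\cF p_1$ and $\psi=\cF p_2$, where $p_1$ is a Gaussian density and $p_2$ is a Gaussian density or $\delta_0$. The left-hand side equals $\int (e^{-i\eta\,\cdot}p_1)*p_2\,df$. Since $f\geq 0$, this is at most $\int p_1*p_2\,df$, which is the right-hand side.
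\end{proof}

\section{Shifts of Wiener functionals}
\label{sec-shift}

In this section, we consider random variables which can be evaluated at all Cameron-Martin shifts of the noise simultaneously. Our notation for Malliavin calculus follows \cite{nualart06}.

Let $\cX$ be a separable Hilbert space, regarded as a real one. An $\cX$-valued random variable $X$ is {\em of type $(M,b)$} if
\begin{equation}
\label{type}
X=\sum_{n\geq 0}\frac{1}{n!}I_n(g_n),\qquad \|g_n\|_{\cH^{\otimes n}\otimes\cX}\leq Mb^n,
\end{equation}
with symmetric kernels $g_n$. It is {\em of finite type} if this holds for some $M,b>0$. In that case $D^mX=\sum_{n\geq0}I_n(g_{n+m})/n!$ is of finite type, and
$$\E\|D^mX\|^2\leq M^2b^{2m}e^{b^2}.$$
By hypercontractivity, $X\in\bD^{\infty}(\cX)$. For $h\in\cH$, write $D_h^mX=\langle D^mX,h^{\otimes m}\rangle$ and define
$$X[h]=\sum_{m\geq 0}\frac{1}{m!}D_h^mX.$$
For any $r>0$,
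\begin{equation}
\label{sup-bound}
\E\sup_{\|h\|\leq r}\|X[h]\|\leq\sum_{m\geq0}\frac{r^m}{m!}\E\|D^mX\|\leq Me^{b^2/2+br}.
\end{equation}
Thus, almost surely, $h\mapsto X[h]$ is a power series with infinite radius of convergence. It is smooth, its derivative is $(DX)[h]$, which we write $DX[h]$, and
\begin{equation}
\label{re-expand}
X[h+h']=\sum_{m\geq0}\frac{1}{m!}(D^m_{h'}X)[h].
\end{equation}
The operation $X\mapsto X[\cdot]$ commutes with bounded linear maps defined on $\cX$.

\begin{lemma}
\label{lem-sup}
Let $X$ be as in \eqref{type} with $\cX=\bC$. Let $Q$ be a bounded, self-adjoint, invertible operator on $\cH$. Then
$$\E\sup_{\|Q^{-1}h\|\leq r}|X[h]-\E X|\leq\sum_{n\geq1}\frac{(r+\|Q^{-1}\|)^n}{\sqrt{n!}}\|Q^{\otimes n}g_n\|.$$
\end{lemma}

\begin{proof}
We may assume that $g_0=0$. If $\|Q^{-1}h\|\leq r$, then $|D_h^mX|\leq r^m\|Q^{\otimes m}D^mX\|$. Moreover,
$$\E\|Q^{\otimes m}D^mX\|\leq\sum_{p\geq0}\frac{\|Q^{-1}\|^p}{\sqrt{p!}}\|Q^{\otimes(p+m)}g_{p+m}\|.$$
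Multiply by $r^m/m!$, sum over $m$, and use $\frac{1}{m!\sqrt{p!}}\leq\frac{1}{\sqrt{n!}}\binom{n}{p}$ for $n=p+m$.
\end{proof}

The next lemma restates Gaussian concentration and the Cameron-Martin formula in this notation.

\begin{lemma}
\label{lem-conc}
Let $X$ be of finite type.

{\rm (a)} For any open set $O\subset\cX$ and any $r>0$,
$$\bP(X\in O)\;\bP\big(X[h]\notin O\mbox{ for all }\|h\|\leq r\big)\leq e^{-r^2/4}.$$

{\rm (b)} For any $h\in\cH$ and any bounded continuous $\varphi:\cX\to\bR$,
$$\E\,\varphi(X)=\E\big[\varphi(X[h])\,e^{-W(h)-\|h\|^2/2}\big].$$
\end{lemma}

\begin{proof}
Let $(e_j)$ be an orthonormal basis of $\cH$, and let $\Pi_l$ be the projection on the span of $(e_j)_{j\leq l}$. Put $X_l=\sum_{n\leq l}I_n(\Pi_l^{\otimes n}g_n)/n!$. Then $X-X_l$ is of type $(M_l,2b)$ with $M_l\to0$. By \eqref{sup-bound},
\begin{equation}
\label{approx}
\E\sup_{\|h\|\leq r}\|X[h]-X_l[h]\|\to0\quad\mbox{for every }r>0.
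\end{equation}
We have $X_l=P_l(Z_l)$, where $P_l$ is a polynomial and $Z_l=(W(e_j))_{j\leq l}$. By Taylor's formula, $X_l[h]=P_l\big(Z_l+(\langle h,e_j\rangle)_{j\leq l}\big)$. So (b) holds for $X_l$, and it passes to the limit.

For (a), we use the following inequality of \cite{maurey91}. If $Z$ is a standard Gaussian vector and $U$ is a Borel set, then
$$\bP(Z\in U)\,\bP({\rm dist}(Z,U)\geq r)\leq e^{-r^2/4}.$$
Let $O_\delta=\{y\in\cX:{\rm dist}(y,O^c)>\delta\}$ and $U=P_l^{-1}(O_\delta)$. If $X[h]\notin O$ and $\|X[h]-X_l[h]\|\leq\delta$ for all $\|h\|\leq r$, then ${\rm dist}(Z_l,U)\geq r$. Also $\liminf_l\bP(X_l\in O_\delta)\geq\bP(X\in O_\delta)$, since $O_\delta$ is open. We conclude by letting $l\to\infty$, using \eqref{approx}, and then $\delta\to0$.
\end{proof}

\section{Malliavin derivatives at complex frequencies}
\label{sec-derivative}

In this section, we fix $(t,x)\in(0,T]\times\bR^d$ and make \eqref{leading} precise. Constants $C$ may change from line to line. They do not depend on $n$, $m$, $\lambda$ or $v$. We put
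$$H(y)=t|y|+x\cdot y,\qquad y\in\bR^d.$$
For a unit vector $v$ and $\eta\in\bR^d$, let $\eta^\perp=\eta-(\eta\cdot v)v$.

The function $\hG(s,\cdot)$ is entire: $\hG(s,\zeta)=\sin(s\rho)/\rho$, where $\rho^2$ is the sum of the squares of the coordinates of $\zeta\in\bC^d$.

\begin{lemma}
\label{lem-G}
Let $s,\lambda\geq0$, $|v|=1$, $\eta\in\bR^d$ and $S=(\lambda^2+|\eta|^2)^{1/2}>0$. Then
\begin{equation}
\label{G-bound}
e^{-s\lambda}|\hG(s,\eta+i\lambda v)|\leq\min\left\{s,\ \frac4S\exp\Big(-\frac{s\lambda|\eta^\perp|^2}{4S^2}\Big)\right\}.
\end{equation}
\end{lemma}

\begin{proof}
The case $\lambda=0$ is clear, so let $\lambda>0$. Write $\rho=\rho_1+i\rho_2$ with $\rho_2\geq0$. Then $\rho_1^2-\rho_2^2=|\eta|^2-\lambda^2$ and $\rho_1\rho_2=\lambda\,\eta\cdot v$, so
$$(\lambda^2+\rho_1^2)(\lambda^2-\rho_2^2)=\lambda^2|\eta^\perp|^2.$$
It follows in turn that $\rho_2\leq\lambda$, that $\rho_1^2\leq|\eta|^2$, and that
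$$\delta:=\lambda-\rho_2\geq\frac{\lambda|\eta^\perp|^2}{2S^2}.$$
The left-hand side of \eqref{G-bound} is at most $e^{-s\delta}\min(s,1/|\rho|)$. Since $S^2=\rho_1^2-\rho_2^2+2(\rho_2+\delta)^2\leq4(|\rho|+\delta)^2$, we have
$$Se^{-s\delta/2}\min(s,1/|\rho|)\leq2(1+s\delta e^{-s\delta/2})\leq4,$$
and \eqref{G-bound} follows.
\end{proof}

For $\lambda\geq1$, define
$$w(\eta)=\frac{1}{\lambda^2+|\eta|^2+\lambda|\eta^\perp|^2}.$$
For any integer $p\geq1$, we have
\begin{equation}
\label{G-int}
\int_0^Te^{-2p\lambda s}|\hG(s,\eta+ip\lambda v)|^2ds\leq Cw(\eta),\qquad
\int_0^Te^{-\lambda s/2}|\hG(s,\eta)|^2ds\leq Cw(\eta),
\end{equation}
with $C$ independent of $p$. Indeed, by \eqref{G-bound} the first integral is bounded both by $16T/(\lambda^2+|\eta|^2)$ and by $32/(\lambda|\eta^\perp|^2)$. The second one, extended to $\bR_+$, equals $16/(\lambda^3+16\lambda|\eta|^2)$.

The expansion \eqref{chaos} reads $u(t,x)=\sum_{n\geq0}I_n(g_n)/n!$. Here $g_0=1$, and $g_n$ is the symmetric function of $n$ pairs $(s_j,\xi_j)$ which vanishes unless all $s_j\in(0,t)$, and is given for $0<s_1<\ldots<s_n<s_{n+1}=t$ by
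\begin{equation}
\label{def-gn}
g_n({\bf s},\boldsymbol\xi)=e^{-ix\cdot\eta_n}\prod_{j=1}^n\hG(s_{j+1}-s_j,\eta_j),\qquad\eta_j=\xi_1+\ldots+\xi_j.
\end{equation}
This formula makes sense for complex frequencies. For $\boldsymbol\zeta=(\zeta_1,\ldots,\zeta_m)\in(\bC^d)^m$, let
$$g_{n,m}({\bf s},\boldsymbol\xi;\boldsymbol\zeta)=\int_{[0,t]^m}g_{n+m}\big(({\bf s},{\bf s}'),(\boldsymbol\xi,\boldsymbol\zeta)\big)\prod_{j=1}^ma(s_j')\,d{\bf s}',\qquad g_{n,0}=g_n.$$

\begin{lemma}
\label{lem-growth}
For $n,m\geq0$, the map $\boldsymbol\zeta\mapsto g_{n,m}(\cdot\,;\boldsymbol\zeta)\in\cL^{\otimes n}$ is entire, and
$$\|g_{n,m}(\cdot\,;\boldsymbol\zeta)\|_{\cL^{\otimes n}}\leq C^{n+m}\exp\Big(\sum_{j=1}^mH({\rm Im}\,\zeta_j)\Big).$$
In particular, $u(t,x)$ is of finite type.
\end{lemma}

\begin{proof}
By \eqref{G-bound}, $|\hG(s,\zeta)|\leq Ce^{s|{\rm Im}\,\zeta|}(1+|{\rm Re}\,\zeta|^2)^{-1/2}$ for $s\leq T$. Fix $({\bf s},{\bf s}')$ and apply this bound to each factor of $g_{n+m}$. The exponentials, together with the modulus of the prefactor, contribute at most $\exp(\sum_jH({\rm Im}\,\zeta_j))$. In the factors which start at a time $s_j'$, bound $(1+|{\rm Re}\,\zeta|^2)^{-1/2}$ by $1$. The factor which starts at $s_j$ leaves $(1+|\xi_j+\eta|^2)^{-1/2}$, where $\eta$ involves only frequencies attached to earlier times. We integrate the square of the product in the variables $\xi_j$, from the latest time to the earliest, using Lemma \ref{lem-max} and \eqref{Dalang}. The resulting bound is uniform in $({\bf s},{\bf s}')$, which proves the inequality.

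The inner product of $g_{n,m}(\cdot\,;\boldsymbol\zeta)$ with a bounded function of bounded support is entire in $\boldsymbol\zeta$. Such functions are dense and the map is locally bounded, so the map is entire. The last claim follows from \eqref{embed}.
\end{proof}

We may therefore define the following random variables of finite type:
$$\Psi_m(\boldsymbol\zeta)=\sum_{n\geq0}\frac1{n!}I_n\big(g_{n,m}(\cdot\,;\boldsymbol\zeta)\big).$$
If $K\in L^2_{\bC}(\mu)$ is Hermitian and has bounded support, then by \eqref{pair-hK} the $n$-th kernel of $D^m_{h_K}u(t,x)$ is
\begin{equation}
\label{kernel-DK}
\int_{(\bR^d)^m}g_{n,m}(\cdot\,;\xi_1',\ldots,\xi_m')\prod_{j=1}^m\overline{K(\xi_j')}\,\mu(d\xi_j').
\end{equation}

It is convenient to view $\Psi_1$ as a random entire function. Let $\cK$ be the separable Hilbert space of entire functions $\psi$ on $\bC^d$ such that
$$\|\psi\|_{\cK}^2=\int_{\bC^d}|\psi(\zeta)|^2e^{-2H({\rm Im}\,\zeta)}(1+|\zeta|)^{-2d-2}d\zeta<\infty.$$
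The mean value property on unit balls gives
\begin{equation}
\label{K-point}
|\psi(\zeta)|\leq C\|\psi\|_{\cK}(1+|\zeta|)^{d+1}e^{H({\rm Im}\,\zeta)}.
\end{equation}
By Lemma \ref{lem-growth}, $g_{n,1}$ has norm at most $C^{n+1}$ in $\cH^{\otimes n}\otimes\cK$. These kernels define a $\cK$-valued random variable $\Psi$ of finite type, and $\Psi(\zeta)=\Psi_1(\zeta)$ a.s. for each $\zeta$. Almost surely, for all $h\in\cH$ and all $K\in L^2_{\bC}(\mu)$ with bounded support,
\begin{equation}
\label{D-Psi}
\langle Du(t,x)[h],h_K\rangle_{\cH_{\bC}}=\int_{\bR^d}\Psi[h](\xi)\overline{K(\xi)}\,\mu(d\xi).
\end{equation}
Indeed, for fixed $K$ the variables $\langle Du(t,x),h_K\rangle$ and $\int\Psi\overline K\,d\mu$ have the same kernels by \eqref{pair-hK}, hence the same shifts. Both sides of \eqref{D-Psi} are continuous in $K$ when the support stays in a bounded set, so countably many $K$ suffice.

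For $\lambda\geq1$, $|v|=1$ and $m\geq1$, we introduce the normalized derivatives
$$R_m=\lambda^{2m}e^{-m\lambda H(v)}\Psi_m(i\lambda v,\ldots,i\lambda v)=:\sum_{n\geq0}\frac{1}{n!}I_n(g^\lambda_{n,m}).$$

\begin{lemma}
\label{lem-R}
{\rm (a)} The mean $\E R_m$ is real, does not depend on $v$, and satisfies $|\E R_m|\leq1$. It has a limit $c_m$ as $\lambda\to\infty$, and $c_1=1/2$.

{\rm (b)} For $n,m\geq1$ and $\boldsymbol\xi\in(\bR^d)^n$, with $\eta_j=\xi_1+\ldots+\xi_j$,
$$\int_{0<s_1<\ldots<s_n<t}|g^\lambda_{n,m}({\bf s},\boldsymbol\xi)|^2d{\bf s}\leq C^{n+m}\prod_{j=1}^nw(\eta_j).$$
\end{lemma}

\begin{proof}
Arrange the times $({\bf s},{\bf s}')$ as $\tau_1<\ldots<\tau_{n+m}$. Put $\tau_{n+m+1}=t$ and $\Delta_l=\tau_{l+1}-\tau_l$. Let $m_l$ be the number of primed times among $\tau_1,\ldots,\tau_l$. Then
\begin{equation}
\label{sum-gaps}
\sum_lm_l\Delta_l=mt-|{\bf s}'|_1,\qquad\mbox{where }|{\bf s}'|_1=s_1'+\ldots+s_m'.
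\end{equation}

(a) Here $n=0$ and $\hG(\Delta_l,il\lambda v)=\sinh(l\lambda\Delta_l)/(l\lambda)$. Using \eqref{sum-gaps} and the variables $y_l=\lambda\tau_l$, we obtain
$$\E R_m=2^{-m}\int_{0<y_1<\ldots<y_m<\lambda t}\ \prod_{l=1}^me^{-y_l}a(y_l/\lambda)\big(1-e^{-2l(y_{l+1}-y_l)}\big)\,d{\bf y},$$
with $y_{m+1}=\lambda t$. The claims follow by dominated convergence.

(b) Let $\eta_0=0$ and $A_l=e^{-m_l\lambda\Delta_l}|\hG(\Delta_l,\eta_{l-m_l}+im_l\lambda v)|$. By \eqref{sum-gaps},
$$|g^\lambda_{n,m}({\bf s},\boldsymbol\xi)|\leq\lambda^{2m}\int_{[0,t]^m}e^{-\lambda|{\bf s}'|_1}\prod_{l=1}^{n+m}A_l\,d{\bf s}'.$$
If $\tau_l$ is a primed time, then $m_l\geq1$, and $A_l\leq4/\lambda$ by \eqref{G-bound}. Let $J$ be the set of the other $n$ indices. The measure $\lambda^me^{-\lambda|{\bf s}'|_1}d{\bf s}'$ has mass at most $1$, and $|{\bf s}'|_1\geq\sum_{l:\,m_l=0}\Delta_l$. By the Cauchy-Schwarz inequality,
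$$|g^\lambda_{n,m}({\bf s},\boldsymbol\xi)|^2\leq16^m\int_{[0,t]^m}\lambda^me^{-\lambda|{\bf s}'|_1/2}\prod_{l\in J,\,m_l=0}e^{-\lambda\Delta_l/2}A_l^2\prod_{l\in J,\,m_l\geq1}A_l^2\;d{\bf s}'.$$
Fix ${\bf s}'$ and split the integral in ${\bf s}$ according to the set $J$, which takes at most $2^{n+m}$ values. On each piece the numbers $m_l$ are constant, and ${\bf s}\mapsto(\Delta_l)_{l\in J}$ is a triangular affine map into $[0,T]^n$ with Jacobian $\pm1$. As $l$ runs over $J$, the index $l-m_l$ runs over $1,\ldots,n$. By \eqref{G-int}, the integral of the two products over each piece is at most $C^n\prod_jw(\eta_j)$. The remaining integral in ${\bf s}'$ is at most $2^m$.
\end{proof}

Combining part (b) with symmetry, \eqref{embed} and Lemma \ref{lem-max}, we get
\begin{equation}
\label{plain}
\|g^\lambda_{n,m}\|^2_{\cH_{\bC}^{\otimes n}}\leq n!\,C^{n+m}\kappa_\lambda^n,\qquad\kappa_\lambda=\int_{\bR^d}\frac{\mu(d\xi)}{\lambda^2+|\xi|^2}.
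\end{equation}
By \eqref{Dalang}, $\kappa_\lambda\to0$ as $\lambda\to\infty$, but this condition gives no rate. We will obtain a rate by averaging over $v$. The operator $Q_v$ below exploits the fact that a given shift cannot have its frequencies concentrated near the axis $\bR v$ for many directions $v$ at once. Let $\sigma$ be the uniform probability on the unit sphere of $\bR^d$, which is $\{-1,1\}$ if $d=1$.

\begin{proposition}
\label{prop-Q}
For any $\lambda\geq2$, there exist bounded self-adjoint invertible operators $Q_v$ on $\cH$ and numbers $\Lambda_v\geq 0$, both continuous in $v$, such that $\|Q_v^{-1}\|\leq\lambda^{1/8}$,
\begin{equation}
\label{average}
\int\Lambda_v\,\sigma(dv)\leq C\log\lambda,\qquad\int\|Q_v^{-1}h\|^2\sigma(dv)\leq C\|h\|^2\quad(h\in\cH),
\end{equation}
and for all $n\geq1$,
\begin{equation}
\label{weighted}
\|Q_v^{\otimes n}g^\lambda_{n,1}\|^2_{\cH_{\bC}^{\otimes n}}\leq n!\,\big(C\lambda^{-3/4}\Lambda_v\big)^n.
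\end{equation}
\end{proposition}

\begin{proof}
If $d=1$, Lemma \ref{lem-max} gives $\sup_\eta\mu([\eta,\eta+1])<\infty$, so $\kappa_\lambda\leq C/\lambda$. By \eqref{plain}, we can take $Q_v=I$ and $\Lambda_v=1$.

Let $d\geq2$, and define
$$A(\xi)=(1+|\xi|^2)^{1/2},\quad B(\xi)=\big(1+|\xi^\perp|^2+\lambda^{-1}(\xi\cdot v)^2\big)^{1/2},\quad q=B/A.$$
Then $w\leq\lambda^{-1}B^{-2}$. If $\theta$ is the angle between $\xi$ and $v$, then
$$\max(\lambda^{-1/2},\sin\theta)\leq q(\xi)\leq1.$$
Let $Q_v$ be multiplication by $q(\xi)^{1/4}$, and let
$$\Lambda_v=\int\frac{d\mu}{AB}=\int\frac{d\mu}{qA^{2}}.$$
Under $\sigma$, the angle $\theta$ has a bounded density on $[0,\pi]$. Hence $\int q^{-1}d\sigma\leq C\log\lambda$ and $\int q^{-1/2}d\sigma\leq C$, uniformly in $\xi$. This proves \eqref{average}.

For \eqref{weighted}, put
$$J_n=\int_{(\bR^d)^n}q(\eta_n)^{1/2}\prod_{j=1}^n\frac{q(\xi_j)^{1/2}}{B(\eta_j)^2}\,\mu(d\xi_j).$$
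Note that $J_1=\Lambda_v$. The functions $A$ and $B$ are even and subadditive. So if $\eta=\eta'+\xi$, then
$$B(\xi)\leq q(\eta)A(\eta)+q(\eta')A(\eta')\leq2\lambda^{1/2}q(\eta)q(\eta')\big(A(\eta)+A(\xi)\big),$$
where we used $\lambda^{1/2}q\geq1$. We divide by $A(\xi)$, take square roots, and multiply by $q(\eta)^{1/2}B(\eta)^{-2}$:
$$\frac{q(\xi)^{1/2}q(\eta)^{1/2}}{B(\eta)^2}\leq\sqrt2\,\lambda^{1/4}q(\eta')^{1/2}\left(\frac{1}{A(\eta)B(\eta)}+\frac{1}{A(\eta)^{1/2}B(\eta)A(\xi)^{1/2}}\right).$$
For fixed $\eta'$, each term in the parentheses has $\mu(d\xi)$-integral at most $\Lambda_v$, by Lemma \ref{lem-max}. Hence $J_n\leq3\lambda^{1/4}\Lambda_vJ_{n-1}$, and $\lambda^{1/4}J_n\leq(3\lambda^{1/4}\Lambda_v)^n$. By \eqref{embed}, Lemma \ref{lem-R}(b) and the bound $1\leq\lambda^{1/4}q(\eta_n)^{1/2}$, the left-hand side of \eqref{weighted} is at most $n!\,C^n\lambda^{-n}\lambda^{1/4}J_n$. This proves \eqref{weighted}.
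\end{proof}

\section{Lower bound for the Malliavin matrix}
\label{sec-lower}

In this section and the next one, we work under the hypotheses of Theorem \ref{main}(b). Let $T=\max_jt_j$ and $F_j=u(t_j,x_j)$. The objects of Section \ref{sec-derivative} attached to $(t_j,x_j)$ carry a superscript $j$. For $|v|=1$, put
$$\ell_j(v)=H^j(v)=t_j+x_j\cdot v.$$
These $k$ numbers are distinct for some $v$. This is assumed if $d=1$, and holds for $\sigma$-almost every $v$ if $d\geq2$. After relabeling the points, we find $\delta>0$ and a closed subset $V$ of the sphere with $\sigma(V)>0$ such that
\begin{equation}
\label{separate}
\ell_{j+1}(v)-\ell_j(v)\geq\delta\quad\mbox{for all }v\in V\mbox{ and }1\leq j<k.
\end{equation}
Let $\sigma_V=\sigma(\,\cdot\mid V)$. The bounds \eqref{average} hold for $\sigma_V$, with a constant $C_1$. We put $L=1+\max_j(t_j+|x_j|)$ and
$$\|\psi\|_L=\sup_{\zeta\in\bC^d}|\psi(\zeta)|e^{-L|\zeta|}.$$
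Finally, let
$$\Sigma(h)=\min_{c\in\bR^k,\,|c|=1}\Big\|\sum_{j=1}^kc_jDF_j[h]\Big\|,$$
so that $\lambda_{\min}=\Sigma(0)^2$.

\begin{theorem}
\label{th-lower}
For any $\alpha\in(11/6,2)$,
$$\lim_{r\to\infty}\bP\big(\Sigma(h)\geq e^{-r^\alpha}\mbox{ for all }\|h\|\leq r\big)=1.$$
In particular, almost surely, $\Sigma(h)>0$ for all $h\in\cH$.
\end{theorem}

\begin{proof}
Choose $\beta\in(8/3,2\alpha-1)$ and $\alpha'\in((1+\beta)/2,\alpha)$. Put $\lambda=r^\beta$ and $N=r^{\alpha'}$. As $r\to\infty$,
\begin{equation}
\label{scales}
\begin{gathered}
\lambda^{1/8}\leq r,\qquad r^2\lambda^{-3/4}\log\lambda\to0,\qquad N=o(\lambda),\\
r\leq r\lambda/N=o(N),\qquad N\log N=o(r^\alpha).
\end{gathered}
\end{equation}
Below, $r$ is sufficiently large. All constants are deterministic and independent of $r$, $h$ and $v$.

\medskip

{\em Step 1. (Choice of a direction)} Let $V_r=\{v\in V:\Lambda_v\leq4C_1\log\lambda\}$, so that $\sigma_V(V_r)\geq3/4$. Define
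$$Z_v=\sum_{j=1}^k\ \sup_{\|Q_v^{-1}h\|^2<4C_1r^2}\Big|\lambda^2e^{-\lambda\ell_j(v)}\Psi^j[h](i\lambda v)-\E R^j_1\Big|.$$
This is jointly measurable in $(\omega,v)$, since the supremum can be restricted to a countable dense set of $h$. By Lemma \ref{lem-sup}, \eqref{weighted} and \eqref{scales},
$$\sup_{v\in V_r}\E Z_v\leq k\sum_{n\geq1}\big(Cr^2\lambda^{-3/4}\log\lambda\big)^{n/2}\to0.$$
Let $\Omega_r$ be the event on which \eqref{D-Psi} holds at the $k$ points,
$$\sigma_V\big(\{v\in V_r:Z_v>1/8\}\big)\leq\frac14,\quad\mbox{and}\quad\max_j\sup_{\|h\|\leq r}\|\Psi^j[h]\|_{\cK^j}\leq e^{Cr}.$$
If $C$ is large enough, then $\bP(\Omega_r)\to1$, by Fubini's theorem, Markov's inequality and \eqref{sup-bound}.

For the rest of the proof, fix $\omega\in\Omega_r$ and $\|h\|\leq r$, and write $\psi_j=\Psi^j[h]$. By \eqref{average}, the set of $v$ with $\|Q_v^{-1}h\|^2\geq4C_1r^2$ has $\sigma_V$-measure at most $1/4$. So there exists $v\in V_r$ outside this set for which $Z_v\leq1/8$. Fix this $v$ and write $\ell_j=\ell_j(v)$. Since $\E R_1^j\to1/2$,
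\begin{equation}
\label{at-lambda}
|\psi_j(i\lambda v)|\geq\tfrac14\lambda^{-2}e^{\lambda\ell_j},\qquad j=1,\ldots,k.
\end{equation}

\medskip

{\em Step 2. (From the scale $\lambda$ to the scale $N$)} For ${\rm Re}\,z\geq0$, let
$$\Phi_j(z)=e^{-C_2r}(1+z)^{-d-1}e^{-z\ell_j}\psi_j(izv),\qquad\Phi=\prod_{j=1}^k\Phi_j.$$
By \eqref{K-point}, we can choose $C_2$ so that $|\Phi_j|\leq1$. By \eqref{at-lambda}, $\log|\Phi(\lambda)|\geq-Cr$.

Fix $p\in\{1,\ldots,k\}$. The function $\Phi$ is bounded and holomorphic on the half-plane ${\rm Re}\,z\geq pN$, so $\log|\Phi|$ is majorized there by its Poisson integral. Since $\log|\Phi|\leq0$ and $N\leq\lambda-pN\leq\lambda$,
\begin{align*}
-Cr&\leq\frac1\pi\int_{\bR}\frac{\lambda-pN}{(\lambda-pN)^2+y^2}\log|\Phi(pN+iy)|\,dy\\
&\leq\frac{1}{2\pi\lambda}\int_{-N}^N\log|\Phi(pN+iy)|\,dy.
\end{align*}
Hence there is a point $z_p=pN+iy_p$ with $|y_p|\leq N$ such that, for all $j$,
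$$-Cr\lambda/N\leq\log|\Phi(z_p)|\leq\log|\Phi_j(z_p)|\leq0.$$
By \eqref{scales}, the matrix $M$ with entries $M_{pj}=\psi_j(iz_pv)$ satisfies
$$\big|\log|M_{pj}|-pN\ell_j\big|\leq Cr\lambda/N=o(N).$$
By \eqref{separate}, $\sum_pp\,\ell_{\pi(p)}\leq\sum_pp\,\ell_p-\delta$ for any permutation $\pi$ other than the identity. So the diagonal term dominates in the expansion of $\det M$, and $|\det M|\geq e^{-CN}$. Cramer's rule gives
\begin{equation}
\label{inverse}
\|M^{-1}\|\leq e^{C_3N}.
\end{equation}

\medskip

{\em Step 3. (Return to real frequencies)} Let $c\in\bR^k$ be a unit vector and $\psi=\sum_jc_j\psi_j$. By \eqref{K-point}, $\|\psi\|_L\leq e^{Cr}\leq e^N$. By \eqref{inverse}, one of the points $\zeta_0=iz_pv$ satisfies $|\psi(\zeta_0)|\geq k^{-1/2}e^{-C_3N}$.

We apply Lemma \ref{lem-extra} to $\zeta_0$, with $R=(k+1)N$ and $n=\lceil C_4N\rceil$, where $C_4=\max\{eC_0(k+1),C_3+2\}$. The error in \eqref{extra} is then at most $e^{-n}e^N\leq e^{-(C_3+1)N}$. With the function $K$ given by that lemma, \eqref{D-Psi} yields
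$$\frac{e^{-C_3N}}{2\sqrt k}\leq\Big|\int\psi\overline K\,d\mu\Big|=\Big|\Big\langle\sum_jc_jDF_j[h],h_K\Big\rangle\Big|\leq C(C_0R)^n\Big\|\sum_jc_jDF_j[h]\Big\|.$$
Therefore $\Sigma(h)\geq e^{-CN\log N}\geq e^{-r^\alpha}$.

The last statement of the theorem follows from the Borel-Cantelli lemma, applied along a sufficiently sparse sequence of radii.
\end{proof}

\section{Range of the map $h\mapsto F[h]$}
\label{sec-range}

In this section, we show that shifts of the noise can bring $F$ to any prescribed value. With $c_m$ as in Lemma \ref{lem-R}(a), let
$$\phi(\theta)=\sum_{m\geq1}\frac{c_m}{m!}\theta^m,\qquad\theta\in\bR.$$
The proof of that lemma shows that $c_m$ does not depend on $(t,x)$. The function $\phi$ is smooth, $\phi(0)=0$ and $\phi'(0)=1/2$.

\begin{lemma}
\label{lem-translate}
For each $p\in\{1,\ldots,k\}$, there is a deterministic sequence $(h_l)$ in $\cH$ such that almost surely, uniformly for $(h,\theta)$ in bounded subsets of $\cH\times\bR$,
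\begin{equation}
\label{translate}
F_j[h+\theta h_l]\longrightarrow F_j[h]+1_{\{j=p\}}\phi(\theta),\qquad j=1,\ldots,p.
\end{equation}
\end{lemma}

\begin{proof}
Fix $v\in V$, $r>0$ and $j\leq p$, and write $\ell_j=\ell_j(v)$. For a random function $Y$ of $(h,\theta)$, let
$$\|Y\|_{(r)}=\E\sup_{\|h\|\leq r,\,|\theta|\leq r}|Y(h,\theta)|.$$
Define
$$Y_j^\lambda(h,\theta)=F_j[h]+\sum_{m\geq1}\frac{\theta^m}{m!}e^{-m\lambda(\ell_p-\ell_j)}R^j_m[h].$$
By Lemma \ref{lem-sup} with $Q=I$, and \eqref{plain},
$$\E\sup_{\|h\|\leq r}|R_m^j[h]-\E R_m^j|\leq C^m\sum_{n\geq1}\big(C(1+r)^2\kappa_\lambda\big)^{n/2}.$$
The last sum tends to $0$ as $\lambda\to\infty$. By Lemma \ref{lem-R}(a) and \eqref{separate}, it follows that $Y_j^\lambda$ converges in $\|\cdot\|_{(r)}$ to the right-hand side of \eqref{translate}.

Now fix $\lambda$ and put $\zeta_0=i\lambda v$. For a large integer $N$, let $K_N$ be the Hermitian function given by Lemma \ref{lem-extra} with $R=\lambda$ and $n=N$. Consider the functionals $\psi\mapsto\int\psi\overline{K_N}\,d\mu$ and $\psi\mapsto\psi(\zeta_0)$. In the norm dual to $\|\cdot\|_L$, they differ by at most $\varepsilon_N=(C_0\lambda/N)^N$, and both have norm at most $1+e^{L\lambda}$. By duality, the same bounds hold for Hilbert-valued entire functions. By Lemma \ref{lem-growth},
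$$\|g^j_{n,m}(\cdot\,;\boldsymbol\zeta)\|\leq C^{n+m}e^{L(|\zeta_1|+\ldots+|\zeta_m|)}.$$
In \eqref{kernel-DK}, replace the first functional by the second, one variable at a time. This shows that
$$D^m_{h_{K_N}}F_j-\Psi^j_m(\zeta_0,\ldots,\zeta_0)\quad\mbox{is of type }(\varepsilon_NC_\lambda^m,C),$$
where $C_\lambda$ does not depend on $m$ or $N$. Let $h'=\lambda^2e^{-\lambda\ell_p}h_{K_N}\in\cH$. By \eqref{re-expand} and \eqref{sup-bound}, $F_j[h+\theta h']$ converges to $Y_j^\lambda(h,\theta)$ in $\|\cdot\|_{(r)}$ as $N\to\infty$.

For $r=l$, choose first $\lambda$ and then $N$ so that, with $h_l=h'$, the two sides of \eqref{translate} differ by at most $2^{-l}$ in $\|\cdot\|_{(l)}$ for all $j\leq p$. These errors are summable, which gives the almost sure convergence.
\end{proof}

\begin{theorem}
\label{th-onto}
Almost surely, the map $h\mapsto F[h]$ sends $\cH$ onto $\bR^k$.
\end{theorem}

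\begin{proof}
Fix $\omega$ such that $\Sigma(h)>0$ for all $h$, and \eqref{translate} holds for all $p$. We prove by induction on $p$ that $h\mapsto(F_j[h])_{j\leq p}$ is onto $\bR^p$. Let $y'\in\bR^{p-1}$ and
$$J=\{F_p[h]:\ h\in\cH,\ (F_j[h])_{j<p}=y'\}.$$
This set is non-empty, trivially if $p=1$ and by the induction hypothesis otherwise. Choose $\varepsilon>0$ such that $\phi'>0$ on $(-\varepsilon,\varepsilon)$. Then $I=\phi((-\varepsilon,\varepsilon))$ is an open interval containing $0$. It suffices to show that $J+I\subset J$, since this forces $J=\bR$.

Let $(F_j[h])_{j<p}=y'$ and $|\theta_0|<\varepsilon$. Since $\Sigma(h)>0$, there are $e_1,\ldots,e_{p-1}\in\cH$ with $\langle DF_j[h],e_m\rangle=1_{\{j=m\}}$ for $j,m<p$. By Lemma \ref{lem-translate}, the continuous maps
$$\Theta_l(b,\theta)=\Big(F_j\Big[h+\sum_{m<p}b_me_m+\theta h_l\Big]\Big)_{j\leq p},\qquad(b,\theta)\in\bR^{p-1}\times\bR,$$
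converge locally uniformly to a smooth map $\Theta$. The Jacobian matrix of $\Theta$ at $(0,\theta_0)$ is triangular, with determinant $\phi'(\theta_0)\neq0$. The Brouwer degree on a small ball around $(0,\theta_0)$ is stable under uniform perturbations. So for large $l$ the range of $\Theta_l$ contains $\Theta(0,\theta_0)=(y',F_p[h]+\phi(\theta_0))$. Thus $F_p[h]+\phi(\theta_0)\in J$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec-proof}

In this section, we combine the preceding results with three standard facts from \cite{nualart06}:
\begin{itemize}
\item[(i)] if $X\in\bD^{1,2}$, then $DX=0$ a.s. on $\{X=0\}$ (Proposition 1.3.16);
\item[(ii)] if $X\in\bD^{1,2}$ and $\|DX\|>0$ a.s., then the law of $X$ is absolutely continuous (Theorem 2.1.3);
\item[(iii)] if $F\in(\bD^\infty)^k$ and the inverse of the determinant of its Malliavin matrix has moments of all orders, then $F$ has a density in $\cS(\bR^k)$ (Proposition 2.1.5).
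\end{itemize}

\noindent{\bf Proof of part (a).} We first check that $0$ belongs to the support of $\mu$. Since $f\geq0$ and $f\neq0$, for $\varepsilon\in(0,1)$ we have
$$\int e^{-|\xi|^2/\varepsilon}\mu(d\xi)=\Big(\frac{\varepsilon}{4\pi}\Big)^{d/2}\int e^{-\varepsilon|y|^2/4}f(dy)\geq c\,\varepsilon^{d/2}.$$
If $\mu$ vanished near $0$, the left-hand side would be exponentially small in $1/\varepsilon$. In the same way, $0$ belongs to the support of $\nu$.

Let $X=Du(t,x)$. Its mean is the function
$$(\tau,\xi)\mapsto e^{-ix\cdot\xi}\int_0^te^{-i\tau s}\hG(t-s,\xi)ds,$$
which is continuous and equals $t^2/2$ at the origin. So $\E X\neq0$ in $\cH$, and $\bP(X\neq0)>0$.

Applying (i) repeatedly to the coordinates of $X$, we see that a.s. on $\{X=0\}$ all the derivatives $D^mX$ vanish, and hence $X[h]=0$ for all $h$. Lemma \ref{lem-conc}(a) with $O=\cH\setminus\{0\}$ gives
$$\bP(X\neq0)\,\bP(X=0)\leq e^{-r^2/4}\quad\mbox{for all }r>0.$$
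Therefore $\bP(X=0)=0$, and (ii) applies. \hfill$\Box$

\bigskip

\noindent{\bf Proof of part (b).} {\em Step 1. (Smoothness)} Fix $\alpha\in(11/6,2/\vartheta)$. We apply Lemma \ref{lem-conc}(a) to $X=(DF_1,\ldots,DF_k)$ and the open set
$$O=\Big\{(\varphi_1,\ldots,\varphi_k)\in\cH^k:\ \min_{|c|=1}\Big\|\sum_jc_j\varphi_j\Big\|<e^{-r^\alpha}\Big\}.$$
By Theorem \ref{th-lower}, for all large $r$,
$$\bP\big(\lambda_{\min}<e^{-2r^\alpha}\big)\leq2e^{-r^2/4}.$$
Since $2/\alpha>\vartheta$, this proves \eqref{small-ball}. Since $\vartheta>1$, the variable $1/\lambda_{\min}$ has moments of all orders. The determinant of the Malliavin matrix is at least $\lambda_{\min}^k$, so $p_F\in\cS(\bR^k)$ by (iii).

\medskip

{\em Step 2. (Positivity)} Fix $y\in\bR^k$ and a countable dense set $\cH_*\subset\cH$. For ${\bf h}=(h_0,\ldots,h_k)\in\cH^{k+1}$ and $b\in\bR^k$, write ${\bf h}(b)=h_0+\sum_jb_jh_j$. Let $\varphi$ be the standard Gaussian density on $\bR^k$, and $\varphi_n(z)=n^k\varphi(n(z-y))$. Put
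$$U_n({\bf h})=\int_{\bR^k}\varphi_n\big(F[{\bf h}(b)]\big)\,e^{-W({\bf h}(b))-\|{\bf h}(b)\|^2/2}\varphi(b)\,db,$$
where $W({\bf h}(b))=W(h_0)+\sum_jb_jW(h_j)$. By Lemma \ref{lem-conc}(b), $\E U_n({\bf h})=\E\varphi_n(F)$, which tends to $p_F(y)$. By Fatou's lemma,
\begin{equation}
\label{fatou}
p_F(y)\geq\E\big[\liminf_nU_n({\bf h})\big].
\end{equation}

By Theorems \ref{th-lower} and \ref{th-onto}, for almost every $\omega$ there exists ${\bf h}\in\cH^{k+1}$ such that the map $b\mapsto F[{\bf h}(b)]$ takes the value $y$ at $0$ and has an invertible derivative there. By the implicit function theorem, the equation $F[{\bf h}(b)]=y$ remains solvable after a small perturbation of ${\bf h}$. So it has a solution $b_0$ for some ${\bf h}\in\cH_*^{k+1}$.

The map $b\mapsto F[{\bf h}(b)]$ is locally Lipschitz. Hence the integrand of $U_n({\bf h})$ is at least $c\,n^k$ on the ball $|b-b_0|\leq1/n$, where $c=c(\omega)>0$. Thus $\liminf_nU_n({\bf h})>0$. Since $\cH_*^{k+1}$ is countable, this happens with positive probability for some deterministic ${\bf h}$. By \eqref{fatou}, $p_F(y)>0$. \hfill$\Box$

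\begin{remark}
\label{rem-example}
{\rm Without Assumption N, the density may be unbounded. Take $\gamma\equiv1$ and $f\equiv1$, so that $\nu$ and $\mu$ are Dirac masses at $0$. Then $\cH=\bR$ and $u(t,x)=g(Z)$, where $Z$ is standard normal and $g$ is smooth. For $c<0$,
$$\E g(Z+c)=\sum_{n\geq0}\frac{c^nt^{2n}}{(2n)!}=\cos(t\sqrt{-c}).$$
So $g$ is not monotone, and $g'(z_0)=0$ for some $z_0$. Hence $\varepsilon^{-1}\bP(|u(t,x)-g(z_0)|<\varepsilon)\to\infty$ as $\varepsilon\to0$. We do not determine which singular measures $\mu$ give a smooth density.}
\end{remark}

\appendix

\section{An extrapolation lemma}
\label{app}

In this appendix, we recover the value of an entire function at a complex point from its values at real frequencies charged by $\mu$. We use the Remez inequality of Brudnyi and Ganzburg \cite{BG73}: if $U\subset\bR^d$ is a convex body, $E\subset U$ has Lebesgue measure $|E|>0$, and $P$ is a real polynomial of degree at most $n$, then
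\begin{equation}
\label{remez}
\sup_U|P|\leq\big(4d|U|/|E|\big)^n\sup_E|P|.
\end{equation}

\begin{lemma}
\label{lem-extra}
Suppose that Assumption N holds, and let $L>0$. There is a constant $C_0$ with the following property. Let $R\geq1$, let $\zeta_0\in\bC^d$ satisfy $|\zeta_0|\leq R$, and let $n\geq C_0R$ be an integer. Then there exists $K\in L^2_{\bC}(\mu)$ with bounded support such that $\|K\|_{L^2(\mu)}\leq(C_0R)^n$ and, for every entire function $\psi$,
\begin{equation}
\label{extra}
\Big|\psi(\zeta_0)-\int_{\bR^d}\psi\overline K\,d\mu\Big|\leq\Big(\frac{C_0R}{n}\Big)^n\|\psi\|_L.
\end{equation}
If $\zeta_0\in i\bR^d$, then $K$ is Hermitian.
\end{lemma}

\begin{proof}
By Assumption N, there are a cube $U=[-R_0,R_0]^d$, a set $E\subset U$ with $|E|>0$, and $c>0$ such that $\mu(d\xi)\geq c1_E(\xi)d\xi$. Let $P$ be a real polynomial of degree at most $n$. The subset of $E$ on which $P^2\leq2|E|^{-1}\int_EP^2d\xi$ has measure at least $|E|/2$. Applying \eqref{remez} to this subset, we get
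$$\sup_U|P|\leq C^n\|P\|_{L^2(U,\mu)}.$$
The same holds for complex $P$, by taking real and imaginary parts.

The coefficients of $P$ are bounded by $C^n\sup_U|P|$. In one variable this follows by expanding $P$ in Chebyshev polynomials, and in general by applying the one-variable bound to each coordinate. There are at most $(n+1)^d$ coefficients, so
$$|P(\zeta_0)|\leq(CR)^n\|P\|_{L^2(U,\mu)}.$$
By the Riesz theorem, there is a unique polynomial $K$ of degree at most $n$ such that $P(\zeta_0)=\int_UP\overline K\,d\mu$ for all such $P$, and $\|K\|_{L^2(U,\mu)}\leq(CR)^n$. If $\zeta_0\in i\bR^d$, the symmetry of $\mu$ and $U$ shows that $\xi\mapsto\overline{K(-\xi)}$ has the same property, so $K$ is Hermitian. We now set $K=0$ outside $U$.

Let $\psi=\sum_l\psi_l$ be the expansion of $\psi$ in homogeneous polynomials, and let $P=\sum_{l<n}\psi_l$. Cauchy's estimate on the sphere of radius $n$ gives $|\psi_l(\zeta)|\leq\|\psi\|_Le^{Ln}(|\zeta|/n)^l$. Hence
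$$|\psi(\zeta)-P(\zeta)|\leq2\|\psi\|_L\big(e^L|\zeta|/n\big)^n\quad\mbox{for }|\zeta|\leq n/2.$$
If $C_0$ is large, this applies at $\zeta_0$ and on $U$. The left-hand side of \eqref{extra} does not change when $\psi$ is replaced by $\psi-P$. It is therefore at most
$$2\|\psi\|_L\Big[\big(e^LR/n\big)^n+\mu(U)^{1/2}(CR)^n\big(e^L\sqrt d\,R_0/n\big)^n\Big],$$
and \eqref{extra} follows after enlarging $C_0$.
\end{proof}

\end{document}
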